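\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{On conformal invariance and the critical exponent $\alpha$ of the 5D random-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive dimensional reduction for the ground states of the random-field
Ising model from conformal invariance, without assuming supersymmetry,
perturbation theory or the absence of avalanches. Conformal invariance forces
the violation-of-hyperscaling exponent to be an even integer, which rules it
out at $D=3$ and $4$. At $D=5$ it gives $\alpha=2-3\nu$ exactly and fixes the
responses in terms of the correlations on a three-dimensional slice. If the
slice is reflection positive and has the expected low-lying spectrum, it obeys
the hypotheses of the 3D Ising bootstrap. Then $\alpha=0.110087(12)$, to be
compared with the direct estimate $0.12(2)$. The result is conditional:
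conformal invariance at $D=5$ is not proved here.
\end{abstract}

\maketitle

The random-field Ising model (RFIM)~\cite{imry} is the standard example of a
phase transition governed by a zero-temperature fixed point. To all orders of
perturbation theory its exponents in dimension $D$ are those of the pure
ferromagnet in dimension $D-2$~\cite{aharony,young}. Parisi and Sourlas traced
this dimensional reduction to a supersymmetry~\cite{ps}. Their argument treats
the field equation as having a single solution, which is false for a system
with avalanches, and the prediction is known to fail at
$D=3$~\cite{imbrie,bricmont}.

Simulations have since shown that it also fails at $D=4$~\cite{fytas16}, while
no violation is seen at $D=5$~\cite{fytas17,fytas19}. In particular, Fytas
\emph{et al}~\cite{source} obtained the specific-heat exponent
$\alpha=0.12(2)$ from the bond energy of the 5D model. Theory has not settled
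whether the agreement with the 3D Ising value is exact. Extrapolated two-loop
calculations make the supersymmetric fixed point stable at
$D=5$~\cite{krt2}, whereas the functional renormalization group finds that it
disappears at $D=5.11(9)$~\cite{ttb}. A separate proposal is that the RFIM is
conformally invariant even where supersymmetry is
lost~\cite{nakayama,hikami}.

In the present work we show that these two questions are linked. For the true
ground states, conformal invariance \emph{implies} the supersymmetric relations
between correlations and responses. The opposite route, from a superconformal
theory to its dimensional reduction, was developed in
references~\cite{krt1,trevisani}. Here no fermionic field or symmetry is
postulated: their place is taken by Maxwell's reciprocity relations, which
avalanches do not spoil. We proceed in four steps. We fix the hyperscaling
relation, solve the Ward identities, restrict the solution to a slice of
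codimension two, and finally determine $\alpha$. No new simulations are
reported.

We consider spins $S_x=\pm1$ on a hypercubic lattice, with Hamiltonian
\begin{equation}
\fl {\cal H}=-J\sum_{\langle xy\rangle}S_xS_y-\sum_xh_xS_x
-\sum_x\sum_{a=s,e}\lambda_a(x)O_a(x).
\end{equation}
The $h_x$ are independent Gaussian fields of dispersion $\sigma$. The sources
$\lambda_a$ couple to the spin $O_s(x)=S_x$ and to the bond energy
$O_e(x)=\frac12\sum_{y\sim x}S_xS_y$. All observables are evaluated in the
ground state, whose energy is $E$, and an over-line denotes the disorder
average.

Take $n\ge2$ points $x_i$ with labels $a_i\in\{s,e\}$. For a subset
$A\subset\{1,\ldots,n\}$ we measure at the points in $A$ and perturb at the
others:
\begin{equation}
F_A=\prod_{j\notin A}\frac{\partial}{\partial\lambda_{a_j}(x_j)}\;
\kappa\big(O_{a_i}(x_i):i\in A\big)\Big|_{\lambda=0},
\end{equation}
where $\kappa$ is the joint cumulant over the disorder. We write $F$ for
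$F_{\{1,\ldots,n\}}$. Two identities hold exactly on the lattice:
\begin{equation}\label{eq:maxwell}
F_\emptyset=0,\qquad F_{\{1\}}=F_{\{2\}}=\cdots=F_{\{n\}}\equiv R.
\end{equation}
The first says that the normalization of the disorder average does not respond
to the sources. The second follows from
$\overline{O_a(x)}=-\partial\overline{E}/\partial\lambda_a(x)$, because every
$F_{\{i\}}$ is then the same mixed derivative of $-\overline{E}$. The
derivatives are taken after averaging, so the jumps of the ground state are
fully included. For two spins, $F$ and $R$ are the usual disconnected and
connected propagators.

We work at $\sigma=\sigma_{\rm c}$ under two hypotheses.

(H1) \emph{Scaling.} The $F_A$ have scaling limits, invariant under
translations and $O(D)$. These are the connected correlators of scalar fields
$\phi_a$ of dimension $\Delta_a>0$ at the measured points, and $\hat\phi_a$ of
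dimension $\hat\Delta_a$ at the perturbed points. The two-point functions with
equal labels, and $R$ with labels $(s,s,e)$, do not vanish. The limits have the
usual Euclidean regularity. They are smooth and polynomially bounded at
separated points. Their Fourier transforms, with momentum conservation factored
out, are functions that are absolutely integrable against test functions and
smooth at linearly independent momenta.

(H2) \emph{Conformal invariance.} The $\phi_a$ and $\hat\phi_a$ belong to a set
of scaling fields with dimensions bounded from below. On this set the special
conformal generators $K_\mu$ act and lower the dimension by one. The Ward
identities
\begin{equation}\label{eq:ward}
\sum_i\Big[{\cal D}^{(i)}_\mu\langle{\cal O}_1\cdots{\cal O}_n\rangle
+\langle{\cal O}_1\cdots(K_\mu{\cal O}_i)\cdots{\cal O}_n\rangle\Big]=0
\end{equation}
hold as distributions. On a scalar of dimension $\Delta$ one has
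${\cal D}_\mu=2x_\mu(x\cdot\partial+\Delta)-x^2\partial_\mu$, and tensors
acquire the usual spin term. Each $\phi_a$ is the lowest non-constant field of
its $\mathbb{Z}_2$ parity, so that $K_\mu\phi_a=0$. The only vector of that
parity with dimension $\Delta_a+1$ is $\partial_\mu\phi_a$.

We do not require $\hat\phi_a$ to be primary. The dimensions are related to the
critical exponents by
\begin{equation}\label{eq:dictionary}
\fl 2\Delta_s=D-4+\bar\eta,\quad \Delta_s+\hat\Delta_s=D-2+\eta,\quad
\Delta_e=\frac{1-\alpha}{\nu},\quad \hat\Delta_e=D-\frac1\nu .
\end{equation}
Comparing the degrees of homogeneity in~(\ref{eq:maxwell}) for the labels
$(s,s,e)$ gives
\begin{equation}
\hat\Delta_e-\Delta_e=\hat\Delta_s-\Delta_s=2+\eta-\bar\eta\equiv\theta .
\end{equation}
This is the modified hyperscaling relation $2-\alpha=\nu(D-\theta)$.

Our first result is that, \emph{under (H1) and (H2), $\theta$ is a non-negative
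even integer}. For any field ${\cal O}$ set
\begin{equation}
G_{\cal O}(x')=|x|^{2\Delta_s}\langle\phi_s(x){\cal O}(0)\rangle,\qquad
x'=x/x^2 .
\end{equation}
The operator ${\cal D}_\mu$ annihilates $|x|^{-2\Delta_s}$, and its
first-order part equals $-\partial/\partial x'_\mu$. Hence~(\ref{eq:ward})
reads $\partial G_{\cal O}/\partial x'_\mu=G_{K_\mu{\cal O}}$. A large enough
number of generators $K$ annihilates ${\cal O}$, so $G_{\cal O}$ is a
polynomial in $x'$. But $G_{\hat\phi_s}$ is a non-zero multiple of
$|x'|^\theta$, which proves the claim.

This step is the familiar selection rule for two-point functions. It was used
against conformal invariance in dipolar magnets in reference~\cite{dipolar},
and in a relative of the Parisi--Sourlas model by Nakayama~\cite{nakayama}. He
noted that the RFIM might escape it if the response field were a descendant.
The argument above covers that case. Nor does it help to give up
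$K_\mu\phi_s=0$. For two fields placed on the first axis, (\ref{eq:ward})
becomes
\begin{equation}
\fl (\Delta_1-\Delta_2)\,x\,\langle{\cal O}_1(x){\cal O}_2(0)\rangle
=-\langle(K_1{\cal O}_1)(x){\cal O}_2(0)\rangle
-\langle{\cal O}_1(x)(K_1{\cal O}_2)(0)\rangle .
\end{equation}
A non-zero correlator with $\Delta_1\ne\Delta_2$ thus produces another one with
one dimension lowered by one. The descent must end at equal dimensions, so
$\theta$ is still an integer.

The measured values are $\theta=1.487(1)$, $1.839(3)$ and $2.00(2)$ at $D=3$,
$4$ and $5$, respectively~\cite{fytas17}. Therefore the 3D and 4D critical
points are not conformally invariant in the sense of~(\ref{eq:ward}), contrary
to the proposal of reference~\cite{nakayama}. Under (H2) the case $D=3$ is
already excluded by the standard bounds $0<\theta\le D/2$~\cite{middleton}. At
$D=5$ the same bounds leave only $\theta=2$, that is
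\begin{equation}\label{eq:hyper}
\eta=\bar\eta,\qquad \alpha=2-3\nu=\frac{3-2\Delta_e}{3-\Delta_e}.
\end{equation}

From now on $\theta=2$ and $D$ is general. By (H2),
$K_\mu\hat\phi_a=c_a\partial_\mu\phi_a$ for some constants $c_a$. For two
points with label $a$, the equation for $G_{\hat\phi_a}$ gives
\begin{equation}\label{eq:twopoint}
R_{aa}(x)=c_a\Delta_a\,F_{aa}(x)/x^2 .
\end{equation}
Both spin propagators are positive, so $c_s>0$.

For the second step, put $m=n-1$ and $x_n=0$. Let $f_A(p_1,\ldots,p_m)$, $f$
and $r$ be the Fourier transforms of $F_A$, $F$ and $R$, and set
$p_n=-\sum_{i\le m}p_i$. The substitutions
$x\to\rmi\,\partial/\partial p$ and $\partial\to\rmi p$
turn~(\ref{eq:ward}) into
\begin{equation}\label{eq:wardp}
\sum_{i\le m}{\cal K}^{(i)}_\mu f_A
+\sum_{j\notin A}c_{a_j}\,p_{j\mu}\,f_{A\cup\{j\}}=0 .
\end{equation}
Here, as in reference~\cite{bms},
\begin{equation}
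{\cal K}_\mu=2(\Delta-D)\frac{\partial}{\partial p^\mu}
-2p^\rho\frac{\partial^2}{\partial p^\rho\partial p^\mu}
+p_\mu\frac{\partial^2}{\partial p^\rho\partial p_\rho},
\end{equation}
with $\Delta$ the dimension of the field at the point concerned. For
$A=\emptyset$ and labels $(s,s,e)$, equations~(\ref{eq:maxwell})
and~(\ref{eq:wardp}) give $(c_s-c_e)(p_1+p_2)\,r=0$. Thus $c_s=c_e\equiv c$.

For $m\le D$ generic momenta are linearly independent, and each $f_A$ is a
smooth function of the positive definite matrix $g_{ij}=p_i\cdot p_j$. Define
\begin{equation}
\partial_{ij}=\frac{1+\delta_{ij}}{2}\frac{\partial}{\partial g_{ij}},\qquad
P_B=\det(\partial_{ij})_{i,j\in B},
\end{equation}
for $B\subset\{1,\ldots,m\}$, with $P_\emptyset=1$. Our second result is that,
\emph{for $n\le D+1$, the cumulants and their responses are determined by the
mean nonlinear susceptibility $r$}:
\begin{equation}\label{eq:det}
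f_{B\cup\{n\}}=(-4/c)^{|B|}\,P_B\,r .
\end{equation}

To prove it we use $\partial/\partial p_i=2\sum_jp_j\partial_{ij}$, which gives
\begin{equation}
\sum_{i\le m}{\cal K}^{(i)}_\mu f_A=\sum_{j\le m}p_{j\mu}
\Big(L_j-8\sum_{i\in A,\,i\le m}\partial_{ij}\Big)f_A ,
\end{equation}
where
\begin{equation}
\fl L_j=4\sum_i(\hat\Delta_{a_i}-D)\partial_{ij}+2(D-2)\partial_{jj}
-8\sum_{i,l}g_{il}\partial_{il}\partial_{ij}
+4\sum_{i,l}g_{il}\partial_{ij}\partial_{jl}.
\end{equation}
The term with $A$ arises because $\Delta_a=\hat\Delta_a-2$. The momenta being
independent, the coefficient of each $p_j$ in~(\ref{eq:wardp}) must vanish.
Take this coefficient first for $A=\{n\}$ and then for $A=\{j\}$. By
reciprocity $f_A=r$ in both cases, and we find
\begin{equation}
L_jr+cf_{\{j,n\}}=0,\qquad (L_j-8\partial_{jj})r-cf_{\{j,n\}}=0 .
\end{equation}
The minus sign in the second equation comes from $p_n$. Adding the two,
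\begin{equation}\label{eq:M}
M_jr=0,\qquad M_j\equiv L_j-4\partial_{jj}.
\end{equation}
Note that $M_j$ is $L_j$ with $D\to D-2$ and $\hat\Delta\to\Delta$. So the
susceptibilities already obey the conformal Ward identities of a theory with
two dimensions fewer.

We now argue by induction on $|B|$, the case $B=\emptyset$ being trivial. For
$A=B\cup\{n\}$ and $j\notin A$, the coefficient of $p_j$
in~(\ref{eq:wardp}) gives
\begin{equation}\label{eq:rec}
-c\,f_{A\cup\{j\}}=\Big(M_j+4\partial_{jj}-8\sum_{i\in B}\partial_{ij}\Big)f_A .
\end{equation}
Let $Q_{il}$ be the cofactors of the matrix $(\partial_{il})_{i,l\in B}$, set
to zero when an index is outside $B$. Then $[P_B,g_{il}]=Q_{il}$. The row
expansion and the bordered expansion of a determinant read
\begin{equation}
\fl \sum_lQ_{il}\partial_{il}=P_B\quad(i\in B),\qquad
P_{B\cup\{j\}}=\partial_{jj}P_B-\sum_{i,l}Q_{il}\partial_{ij}\partial_{jl}.
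\end{equation}
It follows that
\begin{eqnarray}
[M_j,P_B]&=&8\sum_{i,l}Q_{il}\partial_{il}\partial_{ij}
-4\sum_{i,l}Q_{il}\partial_{ij}\partial_{jl}\nonumber\\
&=&8\sum_{i\in B}\partial_{ij}P_B-4\partial_{jj}P_B+4P_{B\cup\{j\}}.
\end{eqnarray}
By~(\ref{eq:M}), the operator in~(\ref{eq:rec}) therefore maps $P_Br$ to
$4P_{B\cup\{j\}}r$. This completes the proof of~(\ref{eq:det}).

For the third step, write $x_i=(z_i,y_i)$ and $p_i=(k_i,q_i)$, with
$y_i,q_i\in\mathbb{R}^2$. We call $y=0$ the slice. Let $\tilde R(z)$ be the
inverse Fourier transform of $r(k,q=0)$. It is the mean response to sources
that are uniform in the two transverse directions. Our third result is that,
\emph{for $n\le D-1$ and at distinct points of the slice},
\begin{eqnarray}
F=T^{\,n-1}\tilde R,\qquad T=1/(\pi c),\label{eq:fdt}\\
F_{\{2,\ldots,n\}}+\frac c4\,\nabla^2_{y_1}F=0 .\label{eq:null}
\end{eqnarray}
Equation~(\ref{eq:fdt}) is the fluctuation-dissipation theorem of a pure system
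in $D-2$ dimensions at temperature $T$. The disorder cumulants play the part of
thermal cumulants.

The proof uses a special case of G{\aa}rding's fundamental solution for
determinantal operators~\cite{garding}. For a smooth, compactly supported
function $u$ of symmetric $m\times m$ matrices,
\begin{equation}\label{eq:garding}
\int\rmd^{2m}q\;[\det(-\partial)u](q_i\cdot q_j)=\pi^m u(0).
\end{equation}
Indeed, by Fourier analysis of $u(g)\rme^{{\rm tr}\,g}$, the function $u$ is a
superposition of exponentials $\exp[-{\rm tr}\,(1+\rmi U)g]$ with $U$ real and
symmetric. On each of them the operator gives $\det(1+\rmi U)$ and the Gaussian
integral gives $\pi^m/\det(1+\rmi U)$.

Since $m\le D-2$, generic $k_i$ are independent. Choose a smooth, compactly
supported $\chi$ with $\chi(0)=1$ and $\chi'(0)=-1$, and numbers $t_i>0$. We
apply~(\ref{eq:garding}) to
\begin{equation}
u(g)=r(k_i\cdot k_j+g_{ij})\prod_i\chi(t_ig_{ii}).
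\end{equation}
Only a neighbourhood of the non-negative matrices $g$ matters. There $u$ is
smooth, and it may be cut off elsewhere. Only diagonal derivatives act on the
factors $\chi$, so the determinant expands into the principal minors $P_B$.
Using~(\ref{eq:det}),
\begin{equation}\label{eq:klp}
\fl \pi^mr(k,0)=\sum_B\Big(\frac c4\Big)^{|B|}\int\rmd^{2m}q\;
f_{B\cup\{n\}}(k,q)\prod_{i\in B}\chi(t_iq_i^2)
\prod_{i\notin B}\big[-t_i\chi'(t_iq_i^2)\big].
\end{equation}
The right-hand side is thus independent of the $t_i$. This is the analogue of
the cutoff independence that Klein, Landau and Perez derived from
supersymmetry~\cite{klp}.

Divide~(\ref{eq:klp}) by $(2\pi)^{2m}$ and transform back from $k$ to $z$. Each
cutoff becomes a smearing of $y_i$ over a distance $\sqrt{t_i}$ around zero,
with a rapidly decreasing kernel. At distinct $z_i$ the correlators are smooth
in $y$, so we may expand:
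\begin{equation}
\chi(t_iq_i^2)\to1+t_i\nabla^2_{y_i}+O(t_i^2),\qquad
-t_i\chi'(t_iq_i^2)\to t_i+O(t_i^2).
\end{equation}
At order zero only $B=\{1,\ldots,m\}$ survives. It gives
$(4\pi)^{-m}\tilde R=(c/4)^mF$, which is~(\ref{eq:fdt}). The coefficient of
$t_1$ must vanish, and this is~(\ref{eq:null}).

We come to the fourth step, at $D=5$. The four-point functions of $\phi_s$ and
$\phi_e$ on the slice are crossing symmetric and invariant under the 3D
conformal group. This is true of any 5D conformal theory, and it is not enough
to apply the bootstrap. The obstacle is that $\nabla_y^2\phi_s$ and
$\hat\phi_s$, of dimension $\Delta_s+2<3$, would in general be additional
relevant scalars on the slice. We show that~(\ref{eq:null}) removes them. We
need two further hypotheses.

(H3) \emph{Low-lying spectrum.} The products $\phi_a\times\phi_b$ have the
usual convergent operator expansion. The only fields of dimension below $3$ in
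it are $1$, $\phi_s$, $\phi_e$, $\hat\phi_s$ and their derivatives. Moreover,
$\Delta_s<0.54$ and $1<\Delta_e<3$.

(H4) \emph{Positivity.} The correlators on the slice are reflection positive.

The first part of (H3) expresses that the RFIM has just two relevant couplings.
Any other local observable of dimension $\Delta<3$ could be added to ${\cal H}$,
with eigenvalue $D-\theta-\Delta=3-\Delta>0$. The numerical window is supported
by $\eta=0.055(15)$ and $\nu=0.626(15)$~\cite{fytas17}. These give
$\Delta_s=0.528(8)$ and $\Delta_e=1.40(4)$, so the margin on $\Delta_s$ is
modest.

Only fields invariant under rotations and reflections of $y$ occur in products
on the slice. By (H3), those below dimension $3$ are the identity, $\phi_s$ and
$\phi_e$ with their $z$-derivatives, and two more odd scalars. We take the
latter to be
\begin{equation}
V=\nabla_y^2\phi_s,\qquad N=\hat\phi_s+\frac c4V .
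\end{equation}
By~(\ref{eq:null}) with $n=2$ and $3$, on the slice
\begin{equation}\label{eq:Nzero}
\langle N\phi_s\rangle=0,\qquad \langle N\phi_s\phi_e\rangle=0 .
\end{equation}
Write $F_{ss}=w(x^2)$, so that $R_{ss}=-cw'$ by~(\ref{eq:twopoint}). At $y=0$
we have $\langle VV\rangle=32w''$, $\langle\hat\phi_sV\rangle=-4cw''$ and
$\langle\hat\phi_s\hat\phi_s\rangle=0$. Hence
\begin{equation}\label{eq:Ngram}
\langle NN\rangle=0,\qquad \langle NV\rangle=4cw''\ne0 .
\end{equation}

The expansion of $\phi_s(z)\phi_e(0)$ contains a term
$|z|^{2-\Delta_e}(b_1N+b_2V)$. Correlate the whole expansion with $N$ at a
third point of the slice. The result vanishes by~(\ref{eq:Nzero}). On the other
hand, by~(\ref{eq:Nzero}) and~(\ref{eq:Ngram}), the only contribution of order
$|z|^{2-\Delta_e}$ is $b_2\langle NV\rangle$. So $b_2=0$. The remaining term
$b_1N$ enters the four-point functions only through
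$\langle N\phi_s\phi_e\rangle$, which is zero. We conclude that
\emph{$\phi_s$ and $\phi_e$ are the only relevant scalar primaries exchanged on
the slice}. In the Parisi--Sourlas theory this decoupling is a known
consequence of supersymmetry~\cite{krt1}.

With (H4), the slice therefore satisfies the assumptions of the
mixed-correlator bootstrap, whose numerical outcome is the following. Consider
a reflection-positive, $\mathbb{Z}_2$-symmetric 3D conformal theory with
exactly one relevant odd scalar and one relevant even scalar. It lies either in
a region with $\Delta_s\gtrsim0.54$ or in a small island~\cite{kos14}. In the
island, $\Delta_s=0.5181489(10)$ and $\Delta_e=1.412625(10)$~\cite{kos16}.
Hypothesis (H3) selects the island, and~(\ref{eq:hyper}) gives our final result
\begin{equation}\label{eq:alpha}
\alpha=0.110087(12),
\end{equation}
together with $\nu=0.629971(4)$ and $\eta=\bar\eta=0.036298(2)$.

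Three remarks delimit this conclusion. (i) The digits
in~(\ref{eq:alpha}) are those of the bootstrap. What is new is the derivation
that they apply to the ground states of the RFIM. Hypothesis (H4) enters only
in this last identification, and it is a real assumption: the 5D correlators
themselves are not expected to be reflection positive. (ii) Hypothesis (H2)
concerns correlations and responses together. Its failure at $D=3$ and $4$ does
not by itself exclude a conformal law for the spin field alone. (iii)
Hypothesis (H2) holds at the perturbative supersymmetric fixed
point~\cite{krt1,nakayama}, but it may fail at $D=5$. Any departure of $\theta$
from $2$, however small, would violate it. This is the case for the departure
predicted in reference~\cite{ttb}, and for one caused by multiple solutions of
the field equation~\cite{dotsenko}. The error in~(\ref{eq:alpha}) does not
cover that possibility.

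The formulas can be checked on the stochastic equation
$-\nabla^2\phi+\frac12v\phi^2=h$. For $n=2$ and $v=0$ one has $r=1/p^2$ and
$f=\sigma^2/p^4$. Thus $c=4/\sigma^2$ and $T=\sigma^2/4\pi$, the
Parisi--Sourlas temperature. For $n=3$, at first order in $v$, one has
$r=-v/(p_1^2p_2^2p_3^2)$. Equation~(\ref{eq:det}) then gives
$f=\sigma^4r\sum_{i<j}(p_i^2p_j^2)^{-1}$, which is the third cumulant obtained
by iterating the equation once.

They also offer a test of (H2) at $D=5$, and an estimator of $\alpha$ that
needs no exponent fit. Since $c_s=c_e$, equation~(\ref{eq:twopoint}) gives
\begin{equation}\label{eq:ratio}
\frac{1-\alpha}{\beta}=\frac{\Delta_e}{\Delta_s}
=\frac{F_{ss}(x)\,R_{ee}(x)}{R_{ss}(x)\,F_{ee}(x)}
\end{equation}
at any distance in the scaling regime. All normalizations cancel, and the
background bond energy does not appear. The value predicted by (H1)--(H4) is
$2.7263$. Finally, the estimate of reference~\cite{source} was obtained by
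combining the measured ratio $(\alpha-1)/\nu$ with the 3D Ising value of $\nu$.
Equation~(\ref{eq:hyper}) makes that input unnecessary. The same ratio,
$\Delta_e=1.40(3)$, gives $\alpha=0.13(4)$ from (H1) and (H2) alone, in
agreement with~(\ref{eq:alpha}).

In conclusion, a conformal critical point of the RFIM cannot violate the
supersymmetric Ward identities, at least for the correlators with up to $D+1$
points that enter~(\ref{eq:det}). The 3D and 4D critical points are therefore
not conformal. At $D=5$, given (H1), (H3) and (H4), either the critical point
is not conformal either, or its specific-heat exponent is
$\alpha=0.110087(12)$. We have not decided between these alternatives, so an
unconditional improvement of the error bar of reference~\cite{source} remains
open. Equation~(\ref{eq:ratio}) gives a way to test the second one with
existing ground-state methods.

\end{document}
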